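\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\title[Uniqueness and non-uniqueness for magnetic NLS]{Existence, uniqueness, and non-uniqueness of finite energy solutions for the NLS with rough, time-dependent magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Antonelli, Michelangeli, and Scandone constructed global weak solutions to the defocusing NLS on $\R^3$ with power and Hartree non-linearities and a rough magnetic potential $A$, and left well-posedness open. We prove global existence for every power, assuming only $A(0)\in L^2_{\mathrm{loc}}$ and $\partial_tA\in L^1_{\mathrm{loc}}(\R,L^3+L^\infty)$. We then locate a threshold for uniqueness at $\nabla A\in L^{3/2}_xL^\infty_t$. Above it, the problem is unconditionally globally well-posed in $H^1$ for every energy sub-critical power. Below it, and within the class of potentials considered by those authors, there are two different strong $H^1$-solutions with the same initial datum.
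\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the Cauchy problem
\begin{equation}\label{nls}
\ii\,\partial_tu=-\Delta_Au+\cN(u),\qquad u(0)=f,
\end{equation}
on $\R^3$, where $A:\R\times\R^3\to\R^3$ is a given magnetic potential, $\nabla_A=\nabla-\ii A$, $\Delta_A=\nabla_A^2$, and
\[
\cN(u)=|u|^{\gamma-1}u+(K*|u|^2)u,\qquad K(x)=|x|^{-\alpha},\quad \gamma>1,\quad \alpha\in(0,3).
\]
The associated energy is
\[
\mathcal E(t)=\int_{\R^3}\Big(\tfrac12|\nabla_{A(t)}u|^2+\tfrac1{\gamma+1}|u|^{\gamma+1}+\tfrac14(K*|u|^2)|u|^2\Big)dx.
\]

For smooth potentials with suitable growth, well-posedness in the energy space follows from magnetic Strichartz estimates \cite{dB,Michel}. For non-smooth potentials such estimates are known under decay, spectral, or smallness conditions \cite{DFVV,EGS,Stefanov}. In their absence, energy methods cover the pure Hartree equation with $\alpha\le2$ \cite{Mi}. When $A$ solves Maxwell's equations, the coupled system without the power term is well-posed in the energy space \cite{BT}, and the power term has been treated at higher regularity \cite{AMaS}.

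Our starting point is the theorem of Antonelli, Michelangeli, and Scandone \cite{AMS}. They consider divergence-free potentials $A=A_1+A_2$ with $A_j\in W^{1,1}_{\mathrm{loc}}(\R,L^{b_j})$. In their class $\mathcal A_1$ one has $b_j\in(3,6)$. In their class $\mathcal A_2$ one has $b_j\in(3,\infty]$ and, in addition, $A_j\in L^{a_j}_{\mathrm{loc}}(\R,W^{1,p_j})$, with $p_j=\frac{3b_j}{3+b_j}\in(\frac32,3]$ and $\frac2{a_j}+\frac3{b_j}<1$. For $\gamma\le5$ and $f\in H^1$ they obtain a global weak solution with locally bounded energy. Uniqueness, continuity in $H^1$, and continuous dependence are left open there, and we know of no later work that settles them.

We use the following classes of potentials.

\begin{hyp}
We write $A\in\mathcal D$ if $A(t)=A(0)+\int_0^t\partial_tA$, with
\[
A(0)\in L^2_{\mathrm{loc}}(\R^3),\qquad \partial_tA\in L^1_{\mathrm{loc}}(\R,L^3+L^\infty).
\]
We write $A\in\mathcal D_p$ if, moreover, $\diver A=0$ and on every bounded time interval
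\begin{equation}\label{maj}
|A(t,x)|\le a(x),\qquad |\nabla A(t,x)|+a(x)^2\le g(x)
\end{equation}
for some $a\in L^3$ and $g\in L^p+L^\infty$.
\end{hyp}

The class $\mathcal D$ contains $\mathcal A_1\cup\mathcal A_2$. It reaches the scale-invariant exponent $3$, imposes no gauge condition, and allows $A(0)$ to grow arbitrarily. Every divergence-free $A\in W^{1,1}_{\mathrm{loc}}(\R,W^{1,p_1}+W^{1,p_2})$ with $p_j\in(\frac32,3]$ lies in $\mathcal D_p$ for some $p>\frac32$. This includes all static potentials in $\mathcal A_2$.

The energy space is $\mathcal H=\{u\in L^2\cap L^{\gamma+1}:\nabla_{A(0)}u\in L^2\}$. It equals $H^1$ if $\gamma\le5$ and $A(0)\in L^3+L^\infty$.

\begin{theorem}[Global weak solutions]\label{th:ex}
Let $A\in\mathcal D$, $\gamma\in(1,\infty)$, $\alpha\in(0,3)$, and $f\in\mathcal H$. Then \eqref{nls} has a global weak solution such that, for all $t\in\R$, $\|u(t)\|_2=\|f\|_2$ and
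\begin{equation}\label{energy}
\mathcal E(t)\le\mathcal E(0)-\int_0^t\!\!\int_{\R^3}\partial_tA\cdot\Im(\bar u\,\nabla_Au)\,dx\,ds.
\end{equation}
\end{theorem}

\begin{theorem}[Unconditional global well-posedness]\label{th:wp}
Let $A\in\mathcal D_p$ with $p>\frac32$, $\gamma\in(1,5)$, $\alpha\in(0,3)$, and $f\in H^1$. On every interval $[0,T]$, problem \eqref{nls} has exactly one weak solution. It is a strong solution, it belongs to $L^q([0,T],L^\infty)$ for all $q<4$, and it satisfies \eqref{energy} with equality. The map $f\mapsto u$ is continuous from $H^1$ to $C([0,T],H^1)$.
\end{theorem}

\begin{theorem}[Non-uniqueness]\label{th:nu}
Let $\gamma\in(1,5]$ and $\alpha\in(0,3)$. Let $X=W^{1,p}$ with $1\le p<\frac32$, or $X=L^b$ with $3<b<\frac{10}3$. There exist $A\in\mathcal A_1\cap W^{1,\infty}(\R,X)$, $f\in H^1$, and $T>0$ such that \eqref{nls} has two different strong solutions in $C([0,T],H^1)$. In the case $X=W^{1,p}$ one also has $A\in\mathcal D_p$.
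\end{theorem}

Thus, for every $\gamma$ and $\alpha$ covered by \cite{AMS}, well-posedness is false under the hypotheses made there. Moreover, the exponent $\frac32$ in Theorem \ref{th:wp} cannot be lowered. The earlier non-uniqueness results for NLS known to us, such as \cite{Christ,Peng}, concern generalised solutions far below the energy space.

Some cases remain undecided. Theorem \ref{th:wp} does not cover $p=\frac32$, $\gamma=5$, or those time-dependent potentials in $\mathcal A_2$ for which \eqref{maj} fails. We do not claim that $\frac{10}3$ is optimal. Theorems \ref{th:ex} and \ref{th:wp} remain true if either term of $\cN$ is dropped, whereas the proof of Theorem \ref{th:nu} uses both.

Let us describe the ideas and their sources. Theorem \ref{th:ex} follows from the classical Galerkin method \cite{Lions}, which needs no dispersive estimate.

For Theorem \ref{th:wp} we combine two inequalities. A Morawetz estimate, as in \cite{FV,PV}, bounds the flux of a wave through balls by its $L^6_xL^2_t$ norm, with a small constant. A dyadic decomposition of the Helmholtz kernel and the Stein--Tomas theorem, in the spirit of \cite{KRS}, bound that norm by the flux. The key point is that the second step needs only $a\in L^3$, without smallness. We then iterate on frequency-dependent time intervals, a device familiar from \cite{BGT}.

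For Theorem \ref{th:nu} we trap waves in a sequence of tiny rings that escape to infinity. Concentrated quasi-modes were used to disprove Strichartz estimates in \cite{Duy,FG}, and to prove instability in \cite{BGT2}. Here each ring amplifies perturbations during its own time window, and the Hartree term passes the result on to the next ring. The windows accumulate at $t=0$, so that a perturbation can grow out of zero. A cascade from infinite frequency also underlies the Navier--Stokes construction of \cite{CP}. The passage from linear to non-linear growth follows the scheme of \cite{GS}.

Section \ref{s:pre} fixes the notation, and Section \ref{s:ex} proves Theorem \ref{th:ex}. Sections \ref{s:lin} and \ref{s:wp} prove Theorem \ref{th:wp}. Sections \ref{s:trap}--\ref{s:nu}, which are independent of Sections \ref{s:ex}--\ref{s:wp}, prove Theorem \ref{th:nu}.

\section{Preliminaries and notation}\label{s:pre}

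We write $\|\cdot\|_r$ for the $L^r$ norm in space. In $L^q_tL^r_x$ and $L^r_xL^q_t$ the rightmost norm is taken first. The function $e^{-\ii t\tau}$ has time frequency $\tau$. We fix an even $\chi\in C_c^\infty([-2,2])$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The Fourier multipliers $\chi(|\xi|/4\lambda)$ and $\chi(\tau/\lambda^2)$ are denoted by $P_{\le\lambda}$ and $S_{\le\lambda}$. We also set
\begin{equation}\label{Hl}
\|F\|_{H^{-1}_\lambda}:=\|(1-\lambda^{-2}\Delta)^{-1/2}F\|_2\lesssim\min\{\|F\|_2,\ \lambda\|F\|_{H^{-1}},\ \lambda\|F\|_{6/5}\}.
\end{equation}

\subsection{Magnetic Sobolev spaces}
For $A\in L^2_{\mathrm{loc}}$ one has the diamagnetic inequalities $|\nabla|u||\le|\nabla_Au|$ and $|(1-\Delta_A)^{-1}u|\le(1-\Delta)^{-1}|u|$, see \cite{Simon}. Hence, uniformly in $A$,
\begin{equation}\label{dia}
\|u\|_6\lesssim\|\nabla_Au\|_2,\qquad\|u\|_\infty\lesssim\|\Delta_Au\|_2+\|u\|_2.
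\end{equation}
For $A\in\mathcal D$, the norms $\|u\|_2+\|\nabla_{A(t)}u\|_2$ are therefore equivalent, locally uniformly in $t$. The space $\mathcal H$ is separable, reflexive, and dense in $L^2$. Since $K\in L^1+L^\infty$, both $\Delta_{A(t)}$ and $\cN$ map bounded sets of $\mathcal H$ to bounded sets of $\mathcal H^*$.

\subsection{Notion of solutions}
A \emph{weak solution} on a compact interval $I$ is a function in $L^\infty(I,\mathcal H)\cap W^{1,\infty}(I,\mathcal H^*)$ that satisfies \eqref{nls} in $\mathcal H^*$ for a.e.\ $t$. It is \emph{strong} if it lies in $C(I,\mathcal H)\cap C^1(I,\mathcal H^*)$. Functions in the former space are weakly continuous in $\mathcal H$, are $\frac12$-H\"older continuous in $L^2$, and satisfy $\frac d{dt}\|u\|_2^2=2\Re\langle\partial_tu,u\rangle$.

\subsection{Estimates for the free flow}
We use the Strichartz estimates \cite{KT}
\[
\|e^{\ii t\Delta}f\|_{L^2_tL^6_x(\R\times\R^3)}\lesssim\|f\|_2,\qquad
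\|e^{\ii t\partial_r^2}f\|_{L^4_tL^\infty_r(\R\times\R)}\lesssim\|f\|_2,
\]
and the Stein--Tomas estimate $\|\widehat{f\,d\sigma}\|_4\lesssim\rho^{1/4}\|f\|_{L^2(d\sigma)}$, where $d\sigma$ is surface measure on a sphere of radius $\rho$ in $\R^3$ \cite{Stein}. The Riesz--Thorin theorem holds for mixed norms \cite{BP}.

\section{Global weak solutions}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Take finite-dimensional complex subspaces $f\in\mathcal H_1\subset\mathcal H_2\subset\cdots$ whose union is dense in $\mathcal H$. Let $u_n(t)\in\mathcal H_n$ solve the ordinary differential equation
\[
\langle\varphi,\ii\partial_tu_n\rangle=\langle\nabla_A\varphi,\nabla_Au_n\rangle+\langle\varphi,\cN(u_n)\rangle\quad\forall\varphi\in\mathcal H_n,\qquad u_n(0)=f.
\]
The choices $\varphi=u_n$ and $\varphi=\partial_tu_n$ show that $u_n$ conserves mass and satisfies \eqref{energy} with equality. By \eqref{dia}, its energy obeys
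\[
|\mathcal E_n'|\lesssim\|\partial_tA\|_{L^3+L^\infty}(\|f\|_2^2+\mathcal E_n).
\]
So $u_n$ is global and bounded in $\mathcal H$, uniformly in $n$ and locally uniformly in $t$.

For $\varphi\in\bigcup\mathcal H_n$, the functions $\langle\varphi,u_n(t)\rangle$ with $n$ large are locally equi-Lipschitz. Hence, along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $\mathcal H$ for every $t$. The gradients $\nabla u_n=\nabla_Au_n+\ii Au_n$ are bounded in $L^1_{\mathrm{loc}}$. Rellich's theorem and \eqref{dia} then give $u_n(t)\to u(t)$ in $L^r_{\mathrm{loc}}$ for $r<6$. As $K$ vanishes at infinity, it follows that $\cN(u_n(t))\rightharpoonup\cN(u(t))$ in $\mathcal H^*$. Passing to the limit in the time-integrated equation, we find that $u$ is a weak solution.

Every weak solution conserves mass, so $u_n(t)\to u(t)$ in $L^2$. Together with the $L^6$ bound, this gives $(\partial_tA)u_n\to(\partial_tA)u$ in $L^2$ for a.e.\ $t$. The integral in \eqref{energy} therefore converges, and \eqref{energy} follows by lower semicontinuity.
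\end{proof}

\section{Space-time estimates for the linear magnetic equation}\label{s:lin}

The goal of this Section is the following estimate.

\begin{proposition}\label{p:lin}
Let $\diver A=0$ and let \eqref{maj} hold for all $t\in\R$, with $p>\frac32$. Let $\lambda\ge2$, let $v\in L^2(\R,H^1)$ have time frequencies in one of the two intervals $\pm[\lambda^2/8,3\lambda^2]$, and set $G=(\ii\partial_t+\Delta_A)v$. Then, for every $\eps>0$,
\begin{multline*}
\lambda^{-1/2}\|v\|_{L^4_tL^6_x}+\lambda^{-5/6}\|P_{\le\lambda}v\|_{L^3_tL^\infty_x}\\
\lesssim\lambda^\eps\big(\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^2_{t,x}}+\|G\|_{L^1_tH^{-1}_\lambda}+\lambda^{-2}\|G\|_{L^\infty_tH^{-1}_\lambda}\big).
\end{multline*}
\end{proposition}

For $\tau>0$, let $\mathcal G_\tau(x)=-e^{\ii\sqrt\tau|x|}/(4\pi|x|)$, a fundamental solution of $\Delta+\tau$.

\begin{lemma}\label{l:T}
Let $\psi,\zeta\in C_c^\infty(0,\infty)$ and $R\ge1$. Let $T_R$ act at time frequency $\tau$ by convolution with $\psi(\tau)\zeta(|x|/R)\mathcal G_\tau(x)$. Then
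\begin{align}
\|T_RF\|_{L^4_xL^2_t}+\|T_RF\|_{L^2_tL^6_x}&\lesssim R^{1/2}\|F\|_{L^2_{t,x}},\label{T1}\\
\|T_RF\|_{L^2_tL^6_x}&\lesssim\|F\|_{L^1_tL^2_x},\label{T2}\\
\|T_RF\|_{L^{12}_xL^2_t}+\|T_RF\|_{L^3_tL^{18}_x}&\lesssim R^{-1/2}\|F\|_{L^{6/5}_xL^2_t},\label{T3}\\
\|T_RF\|_{L^6_xL^2_t}&\lesssim\|F\|_{L^{6/5}_xL^2_t}.\label{T4}
\end{align}
\end{lemma}

\begin{proof}
The symbol of $T_R$ is
\[
-\psi(\tau)\int_0^\infty\zeta(r/R)\,e^{\ii\sqrt\tau r}\,\frac{\sin(r|\xi|)}{|\xi|}\,dr=O\big(R\langle R(\tau-|\xi|^2)\rangle^{-2}\big).
\]
Setting $s=\tau-|\xi|^2$, we can thus write $T_RF=\int e^{-\ii ts}e^{\ii t\Delta}f_s\,ds$ with
\[
\int\|f_s\|_2\,ds\lesssim\min\{R^{1/2}\|F\|_{L^2_{t,x}},\|F\|_{L^1_tL^2_x}\}.
\]
Strichartz's estimate gives the two $L^2_tL^6_x$ bounds. At fixed $\tau$, polar coordinates, Stein--Tomas, and Cauchy--Schwarz bound the $L^2\to L^4$ norm by $CR^{1/2}$. Plancherel and Minkowski complete the proof of \eqref{T1}.

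Next, write
\[
T_RF(t,x)=-\int\frac{\zeta(|x-y|/R)}{4\pi|x-y|}\,w_y(t,|x-y|)\,dy,
\]
where $w_y(\cdot,r)$ is obtained from $F(\cdot,y)$ by the multiplier $\psi(\tau)e^{\ii\sqrt\tau r}$. The function $w_y$ solves the free Schr\"odinger equation on the line, and so
\[
\|w_y\|_{L^\infty_rL^2_t}+\|w_y\|_{L^4_tL^\infty_r}\lesssim\|F(\cdot,y)\|_{L^2_t}.
\]
The Hardy--Littlewood--Sobolev inequality now gives \eqref{T4}. Moreover, $T_R$ maps $L^1_xL^2_t$ to $L^\infty_xL^2_t$ and to $L^4_tL^\infty_x$ with norm $O(R^{-1})$. Interpolating with \eqref{T1}, with weight $\frac13$ on the latter, gives \eqref{T3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lin}]
Let $\eta\in(0,1)$. Since $p>\frac32$, we have $g\le g_1+M$ with $\|g_1\|_{3/2}\le\eta$ and $1\le M\lesssim\eta^{-C}$. Rescale the frequency $\lambda$ to $1$, which preserves $\|a\|_3$ and $\|g_1\|_{3/2}$, and normalise. We then have $g\le g_1+M\lambda^{-2}$ and
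\[
\|v\|_{L^\infty_tL^2_x}+\lambda^{-1}\|v\|_{L^2_{t,x}}+\|G\|_{L^1_tH^{-1}}+\|G\|_{L^\infty_tH^{-1}}\le1.
\]
If the time frequencies are positive, let $P$ be a smooth multiplier supported in an annulus and equal to $1$ for $\frac18\le|\xi|\le8$. If they are negative, let $P=0$. Set
\[
h=Pv,\qquad X=\|v\|_{L^6_xL^2_t}<\infty,\qquad Y=\eta^{1/2}X+M.
\]
By H\"older's inequality,
\begin{equation}\label{gY}
\iint g\,(|v|^2+|h|^2+|\nabla h|^2)\lesssim\eta X^2+M\le Y^2.
\end{equation}

\emph{Step 1: the elliptic part.} We have $(\ii\partial_t+\Delta)v=2\ii\diver(Av)+|A|^2v+G$. On the Fourier support of $v-h$ one has $|\tau-|\xi|^2|\gtrsim\langle\xi\rangle^2$. Hence
\begin{equation}\label{ell}
\|v-h\|_{L^2_tH^1}\lesssim(1+\|a\|_3)\|av\|_{L^2_{t,x}}+1\lesssim Y.
\end{equation}

\emph{Step 2: the flux.} The function $h$ solves
\[
(\ii\partial_t+\Delta)h=F=F_0+F_1,\qquad F_0=2\ii A\cdot\nabla h,\quad F_1=PG+E,
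\]
where $E=2\ii[P,A\cdot\nabla]v+P(|A|^2v)$. If $k$ is the kernel of $P$, then
\[
[P,A\cdot\nabla]v(x)=\int\nabla k(y)\cdot\big(A(x-y)-A(x)\big)v(x-y)\,dy,
\]
and $|A(x-y)-A(x)|\le|y|\int_0^1g(x-sy)\,ds$. Therefore $E=E_1+E_2$ with
\begin{equation}\label{E}
\|E_1\|_{L^{6/5}_xL^2_t}\lesssim\eta X,\qquad\|E_2\|_{L^2_{t,x}}\lesssim M/\lambda.
\end{equation}

We claim that the finite quantity
\[
\cF^2:=\sup_{y\in\R^3,\ R\ge1}\frac1R\int_\R\int_{|x-y|\le R}(|h|^2+|\nabla h|^2)
\]
satisfies $\cF\lesssim Y$. It suffices to estimate the gradient term, since $h$ is the convolution of $\nabla h$ with a Schwartz function. Let $\phi=(R^2+|x-y|^2)^{1/2}$ and $\mathsf M=2\nabla\phi\cdot\nabla+\Delta\phi$. Morawetz's identity reads
\[
\frac d{dt}\Im\int\bar h\,\nabla\phi\cdot\nabla h=2\int\nabla^2\phi(\nabla h,\nabla\bar h)-\frac12\int|h|^2\Delta^2\phi+\Re\langle F,\mathsf Mh\rangle.
\]
Here $\Delta^2\phi\le0$ and $\nabla^2\phi\ge R^2\phi^{-3}$. Integrate in time. By \eqref{E}, the boundary terms and $F_1$ contribute $O(Y^2)$. Since $\ii A\cdot\nabla$ is symmetric and $\mathsf M$ is skew-symmetric,
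\[
|\Re\langle F_0,\mathsf Mh\rangle|=|\langle h,[A\cdot\nabla,\mathsf M]h\rangle|\lesssim\int g|h||\nabla h|+\int a|h|\,\frac{|h|+|\nabla h|}\phi.
\]
Summing over dyadic annuli gives $\|(|h|+|\nabla h|)/\phi\|_{L^2_{t,x}}\lesssim\cF$. Thus \eqref{gY} yields $\cF^2\lesssim Y^2+Y\cF$, which proves the claim.

\emph{Step 3: from the flux to space-time norms.} We show that
\begin{equation}\label{hY}
\|h\|_{L^6_xL^2_t}+\|h\|_{L^3_tL^{18}_x}\lesssim Y\log\lambda.
\end{equation}
The space-time Fourier support of $h$ lies in a fixed compact set. By Bernstein's inequality, it is therefore enough to work in
\[
\mathcal S=L^6_xL^2_t\cap(L^3_tL^{18}_x+L^2_tL^6_x),
\]
a space which contains $L^2_tL^6_x$.

Take $\psi=1$ on $[\frac18,3]$. Let $T_{\le R}$ have kernel $\psi(\tau)\chi(|x|/R)\mathcal G_\tau$, and let $T_R=T_{\le R}-T_{\le R/2}$. We have
\[
(\Delta+\tau)\big(\chi(|x|/R)\mathcal G_\tau\big)=\delta+\big(2\ii\sqrt\tau R^{-1}\chi'+R^{-2}\chi''\big)(|x|/R)\,\mathcal G_\tau.
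\]
Hence
\begin{equation}\label{par}
T_{\le R}F=h+R^{-1}\widetilde T_Rh,
\end{equation}
where $\widetilde T_R$ is a sum of two operators as in Lemma \ref{l:T}. For dyadic $R_*\approx\lambda^2$ this gives
\[
h=T_{\le1}F+\sum_{2\le R\le R_*}T_RF-R_*^{-1}\widetilde T_{R_*}h,
\]
the sum being over dyadic $R$. The last term is $O(1)$ in $L^2_tL^6_x$, by \eqref{T1}. The first is $O(Y)$ in the same space, because $F$ has compact Fourier support and $\|F\|_{L^2_{t,x}}\lesssim Y$ by \eqref{gY}, \eqref{E}, and Bernstein. Lemma \ref{l:T} and \eqref{E} give $\|T_RF_1\|_{\mathcal S}\lesssim Y$.

Tile $\R^3$ by cubes $Q$ of side $R$, and let $a_Q=\|a\|_{L^3(5Q)}$. Then $\sum_Qa_Q^3\lesssim1$. By \eqref{T3},
\[
\|T_RF_0\|_{L^{12}_x(Q)L^2_t}+\|T_RF_0\|_{L^3_tL^{18}_x(Q)}\lesssim R^{-1/2}a_Q\|\nabla h\|_{L^2(\R\times5Q)}\lesssim a_Q\cF.
\]
Summing third powers gives $\|T_RF_0\|_{L^3_tL^{18}_x}\lesssim\cF$. On the other hand, \eqref{par} shows that $T_RF=R^{-1}(\widetilde T_R-2\widetilde T_{R/2})h$. So \eqref{T1} gives
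\[
\|T_RF\|_{L^4_x(Q)L^2_t}\lesssim R^{-1/2}\|h\|_{L^2(\R\times5Q)}\lesssim\cF.
\]
At each point $x$,
\[
\|T_RF\|_{L^2_t}\le2\|T_RF_1\|_{L^2_t}+\big(2\|T_RF\|_{L^2_t}\|T_RF_0\|_{L^2_t}\big)^{1/2}.
\]
Since $\frac16=\frac18+\frac1{24}$, the last term has $L^6(Q)$ norm $O(a_Q^{1/2}\cF)$. Summing sixth powers, we conclude that $\|T_RF\|_{\mathcal S}\lesssim Y$. This proves \eqref{hY}.

\emph{Step 4: conclusion.} By \eqref{ell} and \eqref{hY}, $X\lesssim(\eta^{1/2}X+M)\log\lambda$. Choose $\eta=c(\log\lambda)^{-2}$ with $c$ small. Then $Y\log\lambda\lesssim\lambda^\eps$. Interpolating $L^3_tL^{18}_x$ with $L^\infty_tL^2_x$ bounds $h$ in $L^4_tL^6_x$. The remaining bounds follow from \eqref{ell}, \eqref{hY}, and Bernstein's inequality in $t$ and $x$.
\end{proof}

\section{Global well-posedness}\label{s:wp}

\begin{proposition}\label{p:Lq}
Under the assumptions of Theorem \ref{th:wp}, every weak solution on $[0,T]$ belongs to $L^q_tL^\infty_x$ for all $q<4$. The bound depends on $u$ only through $\|u\|_{L^\infty_tH^1}$.
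\end{proposition}

\begin{proof}
We may assume $\max\{3,\gamma-1\}<q<4$. Freeze $A$ outside $[0,T]$, and use Theorem \ref{th:ex} to extend $u$ to a weak solution in $L^\infty(\R,H^1)$. Then
\begin{equation}\label{hol}
\|u(t)-u(s)\|_2\lesssim|t-s|^{1/2}.
\end{equation}
Let $V=|A|^2+|u|^{\gamma-1}+K*|u|^2$. After lowering $p$, we have $p\in(\frac32,2)$, $V\in L^\infty_t(L^p+L^\infty)$, and $A\in L^\infty_t(L^{2p}+L^\infty)$. Put $\delta=1-\frac3{2p}>0$.

For dyadic $\lambda\ge2$, set $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$, and define $S_\lambda$ likewise. Let $u_{\le\lambda}=P_{\le\lambda}S_{\le\lambda}u$, $u_{>\lambda}=u-u_{\le\lambda}$, and
\[
u_\lambda=u_{\le\lambda}-u_{\le\lambda/2}=u'_\lambda+u''_\lambda,\qquad u'_\lambda=P_{\le\lambda}S_\lambda u,\quad u''_\lambda=P_\lambda S_{\le\lambda/2}u.
\]
For $\beta\in(0,2]$, consider the statement
\begin{equation}\label{Pb}
\|u_\lambda\|_{L^4(I,L^6)}\lesssim_\eps\lambda^{-1/2+\eps}\quad\text{for all }\eps>0,\ \lambda,\text{ and intervals }|I|=\lambda^{-\beta}.
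\end{equation}
It holds for $\beta=2$ by Sobolev's embedding. We show that it implies the same statement for $\beta'=\beta-\theta$, where $\theta=c\beta$ and $c=c(q,\delta)>0$ is small. From now on $|I|=\lambda^{-\beta'}$.

First, uniformly in $I$,
\begin{equation}\label{m}
m(t):=1+\|u_{\le\lambda}(t)\|_\infty+\lambda^{1/2}\|u_{>\lambda}(t)\|_6\quad\text{satisfies}\quad\|m\|_{L^4(I)}\lesssim\lambda^{\theta/2}.
\end{equation}
Indeed, cover $I$ by $O(1+\nu^\beta\lambda^{-\beta'})$ intervals of length $\nu^{-\beta}$, apply \eqref{Pb} to $u_\nu$, and sum over $\nu$, using Bernstein for $\nu\le\lambda$. The sum over $\nu>\lambda$ converges if $\beta<2$. If $\beta=2$, use $\|u_{>\lambda}\|_6\lesssim1$ instead. For $c$ small, \eqref{m} gives
\begin{equation}\label{mq}
\int_Im^q\lesssim\lambda^{2\theta-\beta'(1-q/4)}\le1.
\end{equation}

\emph{The part $u''_\lambda$.} We have $(\ii\partial_t+\Delta)u=2\ii\diver(Au)+Vu$. Splitting $u=u_{\le\lambda}+u_{>\lambda}$ and using H\"older and Bernstein, we get
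\[
\lambda^{-1}\|P_\lambda(Au)\|_6+\lambda^{-2}\|P_\lambda(Vu)\|_6\lesssim\lambda^{-1/2-\delta}m(t).
\]
On the Fourier support of $u''_\lambda$, the operator $\ii\partial_t+\Delta$ is inverted by a space-time kernel of $L^1$ norm $O(\lambda^{-2})$. If $\theta\le\delta$, it follows that
\begin{equation}\label{u2}
\|u''_\lambda\|_{L^4(I,L^6)}\lesssim\lambda^{-1/2-\delta/2}.
\end{equation}

\emph{The part $u'_\lambda$.} Let $w=u(t)-u(t-s)$. By \eqref{hol} and interpolation with $L^6$,
\[
\|w\|_2+\lambda^{(2-q)/2}\|w\|_{6/(5-q)}\lesssim\lambda^{-1}\langle\lambda^2s\rangle.
\]
The corresponding difference of the power terms is $O\big((1+|u(t)|^q+|u(t-s)|^q)|w|\big)$. Estimate the contribution of $1+|u_{\le\lambda}|^q$ in $L^2$, and that of $|u_{>\lambda}|^q$ in $L^{6/5}$. By \eqref{Hl},
\begin{equation}\label{dN}
\|\cN(u(t))-\cN(u(t-s))\|_{H^{-1}_\lambda}\lesssim\lambda^{-1}\langle\lambda^2s\rangle\big(m(t)^q+m(t-s)^q\big).
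\end{equation}
This includes the Hartree term. The $L^1$ part of $K$ produces an average of the cubic terms $|u(\cdot-y)|^2u$, to which the same argument applies. The $L^\infty$ part is Lipschitz on bounded sets of $L^2$.

Let $\varphi$ be a Schwartz function with $|\varphi|\ge1$ on $[0,1]$ and Fourier support in $[-\frac18,\frac18]$, and let $\varphi_I$ be its rescaling to $I$. Split $S_\lambda=S_\lambda^++S_\lambda^-$ according to the sign of $\tau$. The kernel of $S^\pm_\lambda$ is $\lambda^2k(\lambda^2s)$, where $k$ is Schwartz and has mean zero. For $v=\varphi_IS^\pm_\lambda u$ we have
\begin{align*}
G=(\ii\partial_t+\Delta_A)v={}&\varphi_IS_\lambda^\pm\cN(u)+\ii\varphi_I'S_\lambda^\pm u\\
&+\varphi_I\int\lambda^2k(\lambda^2s)\big(\Delta_{A(t)}-\Delta_{A(t-s)}\big)u(t-s)\,ds.
\end{align*}
By \eqref{hol}, $\|S^\pm_\lambda u\|_{L^\infty_tL^2_x}\lesssim\lambda^{-1}$. Each of the three terms is $O(\lambda)$ in $L^\infty_tH^{-1}_\lambda$ and $O(\lambda^{-1})$ in $L^1_tH^{-1}_\lambda$. For the first term the latter bound follows from \eqref{dN} and \eqref{mq}. For the third it follows from $\int\|\partial_t\Delta_A\|_{H^1\to H^{-1}}dt<\infty$. Proposition \ref{p:lin} now gives
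\begin{equation}\label{u1}
\|u'_\lambda\|_{L^4(I,L^6)}\lesssim\lambda^{-1/2+\eps},\qquad\|u'_\lambda\|_{L^3(I,L^\infty)}\lesssim\lambda^{-1/6+\eps}.
\end{equation}

This proves \eqref{Pb} for $\beta'$. After finitely many iterations, \eqref{u2} and \eqref{u1} hold with $\beta'$ as small as we wish. Using Bernstein and $\|u'_\lambda\|_\infty\lesssim\lambda^{1/2}$, we obtain on $[0,T]$
\[
\|u'_\lambda\|^q_{L^q_tL^\infty_x}\lesssim\lambda^{\beta'+3\eps-(4-q)/2},\qquad\|u''_\lambda\|^4_{L^4_tL^\infty_x}\lesssim\lambda^{\beta'-2\delta}.
\]
Both exponents are negative, and we can sum over $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}]
Let $q=\max\{2,\gamma-1\}<4$. Any two weak solutions satisfy
\[
\Big|\frac d{dt}\|u-\tilde u\|_2^2\Big|\lesssim(1+\|u\|_\infty^q+\|\tilde u\|_\infty^q)\|u-\tilde u\|_2^2.
\]
Proposition \ref{p:Lq} and Gr\"onwall's lemma give uniqueness, forward and backward in time. They also give $L^2$-Lipschitz dependence on data in bounded sets of $H^1$.

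The rest is the standard argument of \cite[Section 3.3]{Caz}. Apply Theorem \ref{th:ex} from time $0$ to time $t$, and from $t$ back to $0$. By uniqueness, \eqref{energy} is an equality. Now let $f_n\to f$ in $H^1$ and $t_n\to t$. Then $u_n(t_n)\to u(t)$ weakly in $H^1$ and strongly in $L^r$ for $2\le r<6$, so the potential energies converge. The total energies converge by \eqref{energy}. Hence $\|\nabla_{A(t)}u_n(t_n)\|_2\to\|\nabla_{A(t)}u(t)\|_2$, and the convergence is strong in $H^1$. This proves both continuity in time and continuous dependence.
\end{proof}

\section{A chain of magnetic traps}\label{s:trap}

We turn to Theorem \ref{th:nu}, and use cylindrical coordinates $(r,\theta,z)$.

\subsection{Parameters}
We take $\kappa\in(\frac45,1)$ and exponents
\begin{equation}\label{bp}
3<b<\frac{5\kappa-2}{2\kappa-1},\qquad1\le p<\frac{5\kappa-2}{3\kappa-1}.
\end{equation}
Any prescribed $b<\frac{10}3$ is allowed if $\kappa$ is near $\frac45$. Any prescribed $p<\frac32$ is allowed if $\kappa$ is near $1$. Set
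\[
\mu=\tfrac12\min\{1,\alpha\},\qquad\nu=\tfrac18(\gamma-1),\qquad\eps=\tfrac18\nu.
\]
We choose, in this order, a small $\sigma>0$, a large integer $n$, and a large $\lambda_1$. Define
\begin{gather*}
\lambda_{k+1}=\lambda_k^{5/\sigma},\qquad\Lambda_k=\lambda_k^\sigma,\qquad h_k=\lambda_k^{-\kappa},\qquad m_k=\lceil(\lambda_kh_k)^3\rceil,\qquad L_k=m_k/\lambda_k,\\
d_k=\lambda_k^{20/\mu},\qquad\Gamma_{k-1}=7\eps^{-1}\log d_k,\qquad t_k=\Lambda_k^{-1},\qquad t_k'=t_k+t_k^2,\qquad T=t_1'.
\end{gather*}
The $k$-th ring has centre $x_k=(0,0,d_k)$, radius $L_k$, and thickness about $h_k$. It carries a wave of frequency $\lambda_k$. During the window $[t_k,t_k']$ it amplifies perturbations by the factor $e^{\Gamma_k}$.

We work on $[0,T]$ with the rings $k\le N$, and omit the index $k$ when only one ring is involved. Implicit constants are independent of $\lambda_1$, $k$, and $N$. In $\Lambda^C$ the exponent depends only on $\gamma$. We take $\sigma$ so small that each of these finitely many factors is dominated by the positive power of $\lambda$ with which it is compared.

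A quantity attached to the $k$-th ring is called \emph{negligible} if, for any prescribed $M$, it is $O((t/\lambda_k)^M)$ once $n$ is large enough. Similarly, statements about $j$ derivatives hold for any prescribed $j$ once $n$ is large enough. Only finitely many values of $M$ and $j$ will be used.

\subsection{The transverse profile}
Fix a smooth non-decreasing function $F$ with $F(s)=0$ for $s\le0$ and $F(s)=s^2$ for $s\ge1$. Let $\mathsf p_R(s)=e^{-F(|s|-R)}$ and
\[
q_1=\mathsf p_\Lambda,\qquad q_2=\mathsf p_\Lambda(\cdot-\Lambda^2)+\mathsf p_\Lambda(\cdot+\Lambda^2)+h\,\mathsf p_{\Lambda^2},\qquad Q(\xi)=q_1(\xi_1)q_2(\xi_2).
\]
Thus $Q$ consists of two plateaus joined by a low bridge, and $0<Q\le1+2h$. On $L^2(\R^2)$ define
\[
V_i=q_i''/q_i,\qquad H_i=-\partial_{\xi_i}^2+V_i(\xi_i)\ge0,\qquad\mathsf H=H_1+H_2+\Lambda^4.
\]
Then $H_iQ=0$. We have $|V_i^{(j)}(s)|\lesssim\Lambda^{2j}(\Lambda^2+|s|)^2$, and $V_i(s)\ge s^2$ for $|s|\ge4\Lambda^2$. As for the harmonic oscillator, integration by parts and induction on $j$ give
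\begin{equation}\label{Hj}
\|\mathsf H^jv\|_2\approx\sum_{i=0}^{2j}\big\|(\Lambda^2+|\xi|)^{2j-i}\nabla^iv\big\|_2.
\end{equation}

\begin{lemma}\label{l:e}
There are $J_0\approx h^2\Lambda^{-3}$ and a real unit vector $e\in D(\mathsf H)$ with $H_1e=0$ and
\[
\|H_2e-J_0e\|_2\lesssim J_0h\Lambda,\quad\|(Q^{\gamma-1}-1)e\|_2\lesssim\Lambda^{-1/2},\quad\Big\|\frac{\xi_2Q}{\|\xi_2Q\|_2}-e\Big\|_2\lesssim\Lambda^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\varsigma$ be the odd function with $\varsigma'(s)=J_0\,q_2(s)^{-2}\int_{|s|}^\infty q_2^2$, where $J_0$ is fixed by $\varsigma(\Lambda^2)=1$. Then $J_0\approx h^2\Lambda^{-3}$ and $H_2(q_2\varsigma)=J_0q_2\operatorname{sgn}$.

On $[0,\Lambda^2]$, $q_2$ is comparable to an increasing function, so $0\le1-\varsigma\lesssim\min\{1,h^2q_2^{-2}\}$. On $[\Lambda^2,\infty)$ we have $\varsigma'\lesssim J_0\Lambda$. Hence $\|q_2(\varsigma-\operatorname{sgn})\|_2\lesssim h\Lambda$.

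Let $e$ be $Q\,\varsigma(\xi_2)$, normalised. The first bound follows. The other two hold because the plateaus have side $2\Lambda$, edges of width $O(1)$, and centres $(0,\pm\Lambda^2)$.
\end{proof}

\subsection{The controls}
Let $B$ be smooth and $\pi$-periodic, with $0\le B\le\frac12$, and supported within $\Lambda^{-1}$ of $-\frac\pi4+\pi\mathbb Z$. Let $\vartheta(t)$ be smooth and non-increasing, equal to $\frac\pi2$ for $t\le t_k$ and to a multiple of $\pi$ for $t\ge t_k'$. Set
\[
\beta=-\dot\vartheta\,B(\vartheta)\ge0,\qquad J=-\dot\vartheta-\beta(1+\cos2\vartheta)\ge0,\qquad G(t)=\exp\int_0^t\beta.
\]
Letting $\vartheta$ make $O(\Lambda\Gamma_k)$ turns and adjusting the height of $B$, we arrange that
\[
\int\beta=\Gamma_k,\qquad\int J\lesssim\Lambda\Gamma_k,\qquad\|\beta\|_{C^4}+\|J\|_{C^4}\le\Lambda^C.
\]
The function $Z=\exp(\ii\vartheta-\int_0^t\beta\sin2\vartheta)$ satisfies
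\begin{equation}\label{Z}
\ii\dot Z=JZ+2\beta\,\Re Z,\qquad Z(t_k)=\ii,\qquad Z(t_k')\in\R,\qquad|Z|\approx G.
\end{equation}
The last relation holds because $\sin2\vartheta=-1+O(\Lambda^{-2})$ wherever $\beta\ne0$. Define $\ell_1(t)$, $\ell_2(t)$, and $H(t)$ by
\[
\frac{J_0}{\ell_2^2}=1+J,\qquad\frac{\gamma-1}2\Big(\frac{h^2}{\ell_1\ell_2}\Big)^{\frac{\gamma-1}2}=1+\beta,\qquad H=\ell_1^{-2}H_1+\ell_2^{-2}H_2.
\]
Both $\ell_i/h$ and $h/\ell_i$ are $O(\Lambda^C)$ in $C^4$. For $t\le t_k$ the operator $H$ is constant.

\subsection{Cutting off the profile}
Let $\chi_R=\chi(|\xi|/R\Lambda^3)$. Errors made near $t=0$ are amplified by many rings, so the cut-off error must vanish there to high order.

\begin{lemma}\label{l:Q}
There is a function $\tQ(t,\xi)$, supported in $|\xi|\le2\Lambda^3$ and real at $t=0$, with the following properties.
\begin{itemize}
\item[(i)] $E:=(\ii\partial_t-H)\tQ$ and its first derivatives are negligible in $L^\infty$.
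\item[(ii)] $\tQ-Q$, $|\tQ|^{\gamma-1}-Q^{\gamma-1}$, and $|\tQ|^{\gamma-3}\tQ^2-Q^{\gamma-1}$ are $O(e^{-\Lambda})$ in $C^j$.
\item[(iii)] $|\nabla_{t,\xi}\tQ|\lesssim\lambda^3|\tQ|^{1-\nu}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $HQ=0$, we have $H(0)^j(\chi_1^{2n}Q)=\chi_1^{2n-2j}P_jQ$ for $1\le j\le n$. The functions $P_j=O(\lambda^{2j})$ are smooth and supported in the annulus $\Lambda^3\le|\xi|\le2\Lambda^3$, where $Q\le e^{-\Lambda^2}$. Where $\chi_1>0$, set
\[
\tQ=\chi_1^{2n}Q\,(1+\psi),\qquad\psi=\chi\Big(\frac{\lambda^3t}{\chi_1^2}\Big)\sum_{j=1}^{n-1}\frac{(-\ii t)^j}{j!}\,\frac{P_j}{\chi_1^{2j}},
\]
and let $\tQ=0$ elsewhere. Then $|\psi|\lesssim\lambda^{-1}$, and each derivative costs at most a factor $\lambda^3\chi_1^{-2}$. This gives (ii). Since $\chi_1^{-2}\lesssim|\tQ|^{-1/n}$, it also gives (iii).

The error $E$ is supported in the annulus. Where $\lambda^3t<\chi_1^2$, it equals $-(-\ii t)^{n-1}P_nQ/(n-1)!$. Elsewhere $\chi_1^2\le\lambda^3t$, and $E$ and its first derivatives are $O(\lambda^{12}\chi_1^{2n-6}Q)$. This proves (i).
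\end{proof}

\subsection{The potential and the reference wave}
Introduce the coordinates $\xi=\big(\frac{r-L}{\ell_1},\frac{z-d}{\ell_2}\big)$. The solid torus $\mathcal O_k=\{|\xi|\le12\Lambda^3\}$ stays in a fixed set of volume $O(\Lambda^Ch^2L)$, on which $|r/L-1|\le\Lambda^{-1}$. On $\mathcal O_k$ consider the $L^2$-isometric lens transform
\[
\cT v=(2\pi r\ell_1\ell_2)^{-1/2}\exp\Big(\ii m\theta-\ii\lambda^2t+\frac\ii4\sum_i\ell_i\dot\ell_i\xi_i^2\Big)v(t,\xi).
\]
Define $U_k=h\sqrt{2\pi L}\,\cT\tQ$ and $U=\sum_{k\le N}U_k$. Then
\begin{equation}\label{amp}
\tfrac{\gamma-1}2|U_k|^{\gamma-1}=(1+\beta)(L/r)^{\frac{\gamma-1}2}|\tQ|^{\gamma-1}\le(1+\beta)(1+C\Lambda^{-1}).
\end{equation}
Let $\hat\theta$ be the azimuthal unit vector. The magnetic potential is $A=\sum_{k\le N}A_k$, where
\begin{gather*}
A_k=\chi_6\Big(\frac mr-\sqrt{\lambda^2+\Omega}\Big)\hat\theta,\\
\Omega=\frac1{4r^2}+\sum_i\Big(\frac{V_i(\xi_i)}{\ell_i^2}-\frac{\ell_i\ddot\ell_i\xi_i^2}4\Big)-|U|^{\gamma-1}-K*|U|^2.
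\end{gather*}
On $\mathcal O_k$ we have $|\Omega|+|\partial_t\Omega|\lesssim\Lambda^Ch^{-2}\ll\lambda^2$, so $A_k$ is real. It is divergence-free because its coefficient does not depend on $\theta$.

Where $\chi_6=1$, the operator $-\Delta_A$ acts on functions with angular dependence $e^{\ii m\theta}$ as $-\partial_r^2-r^{-1}\partial_r-\partial_z^2+\lambda^2+\Omega$. Let $\mathcal L_0=-\Delta_A+|U|^{\gamma-1}+K*|U|^2$. Direct differentiation gives
\begin{equation}\label{conj}
(\ii\partial_t-\mathcal L_0)\cT v=\cT(\ii\partial_t-H)v\qquad\text{if }\operatorname{supp}v\subset\{|\xi|\le6\Lambda^3\}.
\end{equation}
In particular, $U$ solves \eqref{nls} up to the errors $h\sqrt{2\pi L}\,\cT E$.

Since $m=\lambda L$ and $L\approx\lambda^2h^3$, we have $|A_k|+|\partial_tA_k|\lesssim\Lambda^C/(\lambda h^2)$. A spatial derivative costs a further factor $\Lambda^C/h$. Hence
\begin{equation}\label{sizes}
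\begin{gathered}
\sum_{i=0,1}\|\partial_t^iA_k\|^b_{L^b_xL^\infty_t}\lesssim\Lambda^C\lambda^{b(2\kappa-1)+2-5\kappa},\\
\sum_{i=0,1}\|\partial_t^i\nabla A_k\|^p_{L^p_xL^\infty_t}\lesssim\Lambda^C\lambda^{p(3\kappa-1)+2-5\kappa},\qquad\|U_k\|_{H^1}^2\lesssim\Lambda^C\lambda^{4-5\kappa}.
\end{gathered}
\end{equation}
By \eqref{bp} and $\kappa>\frac45$, these are all negative powers of $\lambda_k$. As $N\to\infty$, therefore, $U\to U^\infty$ in $C_tH^1$ and $A\to A^\infty$ in $C_tL^b$. Extended as a constant in time on either side of $[0,T]$, the potential $A^\infty$ has all the properties required in Theorem \ref{th:nu}.

\section{The linearised equation}\label{s:casc}

Let $N<\infty$. The linearisation of \eqref{nls} at $U$ is $\ii\partial_tw=\mathcal Lw$, where
\[
\mathcal Lw=\mathcal L_0w+\big(\tfrac{\gamma-1}2|U|^{\gamma-3}\varrho+K*\varrho\big)U,\qquad\varrho=2\Re(\bar Uw).
\]
At each time $t$ we set
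\[
\|w\|_Y=\|\jx^\mu w\|_2+\|\partial_tw\|_2,\qquad\cB(t)=\Gamma_0+\int_t^T\sum_{k\le N}\beta_k.
\]
The choice of the parameters gives
\begin{equation}\label{B}
\cB(t)\le C_0\log(1/t),\qquad\text{and}\qquad d_k^7\le e^{\eps\cB(t)}\quad\text{for }t\le t_k',
\end{equation}
where $C_0$ depends only on $\sigma,\mu,\eps$. This Section proves the following.

\begin{proposition}\label{p:W}
There is a function $W$, compactly supported and $H^2$ in space, such that $\|W(T)\|_2\ge\frac12e^{-\Gamma_0}$ and, on $[0,T]$,
\[
\|W\|_Y+\|W\|_\infty\lesssim e^{-(1-2\eps)\cB},\qquad\|(\ii\partial_t-\mathcal L)W\|_Y\lesssim e^{-2\cB}.
\]
\end{proposition}

\subsection{A model system}
Write $H^{(k)}$ for the operator $H$ of the $k$-th ring. For $v_k(t)\in L^2(\R^2)$, $k\le N$, put $\varrho_k=2\Re(\bar U_k\cT_kv_k)$. Consider the real-linear system
\begin{equation}\label{model}
\ii\partial_tv_k=H^{(k)}v_k+\cT_k^{-1}\Big[\Big(\tfrac{\gamma-1}2|U_k|^{\gamma-3}\varrho_k+\sum_j\Phi_{kj}\Big)U_k\Big].
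\end{equation}
Here $\Phi_{kk}=K*\varrho_k$ and, for $j\ne k$,
\[
\Phi_{kj}(x)=\int\big[K(x-y)-K(x-x_j)-K(x_k-y)+K(x_k-x_j)\big]\varrho_j(y)\,dy.
\]
The operators $H^{(k)}(t)$ commute at different times, and the remaining terms are bounded. So \eqref{model} is well-posed.

The map $v_k\mapsto\cT_k^{-1}[\Phi_{kk}U_k]$ has norm $O(L^{3-\alpha}\Lambda^C)=O(1)$ on $L^2$, by Young's inequality. The same holds on $D(\mathsf H^j)$, by \eqref{Hj} and because $\ell_1\partial_{x_1}$, $\ell_1\partial_{x_2}$, $\ell_2\partial_z$ commute with convolution.

To describe the coupling between rings, set
\begin{gather*}
\fm_k=\|(z-d_k)U_k(0)\|_2\in[\lambda_k^{-3},\lambda_k^{-1}],\qquad\tilde e_k=\fm_k^{-1}\cT_k^{-1}[(z-d_k)U_k],\\
c_{kj}=2\alpha(\alpha+1)\,\fm_k\fm_j\,|d_k-d_j|^{-\alpha-2}.
\end{gather*}
We have $\|\tilde e_k\|_2\le2$, because $\ell_2(t)\le\ell_2(0)$. Outside the $k$-th window, $\tilde e_k=e_k+O(\Lambda_k^{-1})$ by Lemma \ref{l:e}. Let $n_k=\|v_k\|_2$. Expanding $K$ about $x_k-x_j$ and using the axial symmetry of $\varrho_j$, we obtain, in $L^2$,
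\begin{equation}\label{dip}
\cT_k^{-1}[\Phi_{kj}U_k]=-c_{kj}\big(\Re\langle\tilde e_j,v_j\rangle\,\tilde e_k+O(\lambda_k^{-1}n_j)\big),\qquad j\ne k.
\end{equation}
By \eqref{amp} and the inequality $2|\Re w\,\Im w|\le|w|^2$,
\begin{equation}\label{nk}
\dot n_k\le\big((1+C\Lambda_k^{-1})\beta_k+C\big)n_k+C\sum_{j\ne k}c_{kj}n_j.
\end{equation}
Since $\Gamma_k\le\Lambda_k$, the propagator of the uncoupled $k$-th equation from $s$ to $t\ge s$ has norm $O(G_k(t)/G_k(s))$.

We take the initial data $v_N(0)=\ii s_N\tilde e_N(0)$, with $s_N>0$, and $v_k(0)=0$ for $k<N$.

\begin{lemma}\label{l:casc}
For a suitable $s_N$ one has $\|v_1(T)\mp e^{-\Gamma_0}e_1\|_2\le\Lambda_1^{-1/3}e^{-\Gamma_0}$ for one choice of sign. Moreover, on $[0,T]$,
\[
\sum_jn_j\lesssim\min\{e^{-\Gamma_0},e^{-(1-\eps)\cB}\},\qquad n_k\lesssim d_k^{-2}e^{-(1-2\eps)\cB}.
\]
\end{lemma}

\begin{proof}
We prove by downward induction that there are real $\zeta_k\ne0$ such that, at time $t_k'$,
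\begin{equation}\label{ind}
\begin{gathered}
\|v_k-\zeta_ke_k\|_2\le\Lambda_k^{-1/3}|\zeta_k|,\qquad\sum_{j>k}n_j\le|\zeta_k|,\\
\sum_{j<k}n_j\le\Lambda_k^{-1}\fm_kd_k^{-\alpha-2}|\zeta_k|.
\end{gathered}
\end{equation}

\emph{Transfer.} Let $k<N$, and assume \eqref{ind} for $k+1$. Set
\[
\tau_k=t_kc_{k,k+1}\ge d_{k+1}^{-6},\qquad s_k=\tau_k\zeta_{k+1}.
\]
Since $\Lambda_{k+1}=\lambda_k^5$, the hypothesis gives $\sum_{j\le k}n_j\le\Lambda_k^{-1}|s_k|$ at time $t'_{k+1}$. On $[t'_{k+1},t_k]$ all the $\beta_j$ vanish, so \eqref{nk} gives
\begin{equation}\label{wait}
\sum_jn_j\lesssim|\zeta_{k+1}|,\qquad\sum_{j\le k}n_j\lesssim|s_k|/\fm_k.
\end{equation}
On this interval $\|H^{(j)}e_j\|_2\lesssim1$, and hence $v_{k+1}=\zeta_{k+1}(e_{k+1}+O(\Lambda_k^{-1}))$.

In the $k$-th equation, the rings $j<k$ contribute $O(d_k^{-2}|s_k|)$, and the rings $j>k+1$ contribute $O(d_{k+2}^{-2}|\zeta_{k+1}|)$. By \eqref{dip}, the total forcing from the other rings is therefore
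\[
-c_{k,k+1}\zeta_{k+1}\big(e_k+O(\Lambda_k^{-1})\big).
\]
Since $t'_{k+1}\le t_k^2$, Duhamel's formula gives
\begin{equation}\label{seed}
v_k(t_k)=s_k\big(\ii e_k+O(\Lambda_k^{-1})\big).
\end{equation}
For $k=N$, \eqref{seed} and the bound $\sum_jn_j\lesssim s_N$ on $[0,t_N]$ follow directly from the initial data.

\emph{Amplification.} On $[t_k,t_k']$ consider
\[
\mathfrak N=\fm_k\sum_{j<k}n_j+n_k+\tau_k\sum_{j>k}n_j.
\]
By \eqref{wait} and \eqref{seed}, $\mathfrak N(t_k)\lesssim|s_k|$. By \eqref{nk} and $c_{k,k+1}=\Lambda_k\tau_k$,
\[
\dot{\mathfrak N}\le\big((1+C\Lambda_k^{-1})\beta_k+C\Lambda_k\big)\mathfrak N.
\]
The window has length $\Lambda_k^{-2}$, so $\mathfrak N\lesssim|s_k|G_k$. The other rings thus force the $k$-th equation by $O(\Lambda_k|s_k|G_k)$.

By Lemma \ref{l:e}, \eqref{Z}, and \eqref{amp}, the function $s_kZe_k$ solves the uncoupled $k$-th equation up to
\[
O\big(|s_k|G_k\,(1+Jh\Lambda+\beta\Lambda^{-1/2})\big).
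\]
Duhamel's formula yields
\[
\|v_k-s_kZe_k\|_2\lesssim|s_k|G_k\,(\Lambda^{-1}+h\Lambda^2\Gamma_k+\Lambda^{-1/2}\Gamma_k).
\]
This gives the first part of \eqref{ind}, with $\zeta_k=s_kZ(t_k')$. We have $|\zeta_k|\approx|s_k|e^{\Gamma_k}$ and $e^{\eps\Gamma_k}=d_{k+1}^7$. Thus, with $\zeta_{N+1}:=0$,
\begin{equation}\label{gain}
|\zeta_{k+1}|\le e^{-(1-\eps)\Gamma_k}|\zeta_k|.
\end{equation}
Using \eqref{nk} for $j\ne k$, we get in the window
\begin{gather*}
\sum_{j>k}n_j\lesssim|\zeta_{k+1}|+d_{k+1}^{-2}|\zeta_k|\lesssim d_{k+1}^{-2}|\zeta_k|,\\
\sum_{j<k}n_j\lesssim|s_k|/\fm_k+\Lambda_k^{-2}\big(\fm_kd_k^{-\alpha-2}+d_{k+1}^{-2}\big)|\zeta_k|.
\end{gather*}
This completes the proof of \eqref{ind}.

\emph{Conclusion.} Choose $s_N$ so that $|\zeta_1|=e^{-\Gamma_0}$. By \eqref{gain}, $|\zeta_k|\le e^{-(1-\eps)\cB(t_k')}$. On $[t'_{k+1},t'_k]$, or on $[0,t_N']$ if $k=N$, the preceding bounds and \eqref{nk} give $\sum_jn_j\lesssim|\zeta_{k+1}|+|s_k|G_k$. The estimate for $\sum_jn_j$ follows. The estimate for $n_k$ then follows from \eqref{B} when $t\le t_k'$, and from \eqref{nk} when $t\ge t_k'$.
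\end{proof}

\subsection{Localisation}

\begin{lemma}\label{l:loc}
One has $\|\mathsf H^jv_k\|_2\lesssim\Lambda^{4j+1}d_k^{-2}e^{-(1-2\eps)\cB}$. On the annulus $3\Lambda^3\le|\xi|\le6\Lambda^3$, the $H^3$ norm of $v_k$ is negligible.
\end{lemma}

\begin{proof}
The operator $\mathsf H$ commutes with $H^{(k)}(t)$. The local term in \eqref{model} has the form $(1+\beta)(a_1v_k+a_2\bar v_k)$, where $|a_i|\le2$ and $|\nabla^la_i|\lesssim\Lambda^{2l}$ by Lemma \ref{l:Q}(ii). The commutators $[\mathsf H^j,a_i]$ are of lower order. By \eqref{Hj} and interpolation,
\[
\frac d{dt}\|\mathsf H^jv_k\|_2\le(5\beta+C_j)\|\mathsf H^jv_k\|_2+C_j\Lambda^{4j}\Big((1+\beta)n_k+d_k^{-2}\sum_in_i\Big).
\]
Gr\"onwall's lemma and Lemma \ref{l:casc} give the first claim with $\Lambda^{4j}e^{6\Gamma_k}$ in place of $\Lambda^{4j+1}$. Now $e^{6\Gamma_k}$ is a fixed power of $\Lambda$, independent of $j$. Interpolating between $j=0$ and a much larger value of $j$ reduces this factor to $\Lambda$.

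By \eqref{Hj}, on the annulus we have $\|\nabla^iv_k\|_{L^2}\lesssim\Lambda^{3i+1-2j}$. For large $j$ this is smaller than any prescribed power of $\lambda^{-1}$. In the region $|\xi|>2\Lambda^3$ we have $\ii\partial_tv_k=H^{(k)}v_k$ and $v_k(0)=0$. Integrating this local equation $M$ times gains a factor $t^M$, at the cost of $2M$ derivatives and a power of $\lambda$ depending only on $M$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:W}]
Let $\varphi_k(t)=\sum_{j\ne k}(K*\varrho_j)(x_k)$, so that $|\varphi_k|\lesssim d_k^{-\alpha}\sum_jn_j$. Set
\[
W=\sum_{k\le N}\Big(\cT_k(\chi_3v_k)-\ii U_k\int_0^t\varphi_k\Big).
\]
On $\mathcal O_k$ we have $\jx^\mu\approx\lambda_k^{20}$, while $d_k^{-2}+d_k^{-\alpha}\lesssim\lambda_k^{-40}$. The upper and lower bounds on $W$ therefore follow from Lemmas \ref{l:casc} and \ref{l:loc}.

The terms containing $\varphi_k$ do not contribute to $\Re(\bar UW)$. By \eqref{conj} and \eqref{model}, on $\mathcal O_k$ the function $-(\ii\partial_t-\mathcal L)W$ equals
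\[
\cT_k[H^{(k)},\chi_3]v_k+\ii h\sqrt{2\pi L}\,\cT_kE_k\int_0^t\varphi_k+U_k\sum_{j\ne k}\big(K(x-x_j)-K(x_k-x_j)\big)\int\varrho_j.
\]
The first two terms are negligible in $Y$, by Lemmas \ref{l:loc} and \ref{l:Q}. For the third, note that $\int\varrho_j$ is a constant multiple of $\Re\langle\tQ_j,v_j\rangle$, which vanishes at $t=0$. The last term of \eqref{model} is a real function times $\tQ$. Hence
\[
\Big|\frac d{dt}\Re\langle\tQ_j,v_j\rangle\Big|\le\|E_j\|_2\,n_j,
\]
which is negligible. Summing over the rings, the residual is $O(t^M)$ in $Y$. By \eqref{B}, it suffices to take $M\ge2C_0$.
\end{proof}

\section{Proof of the non-uniqueness Theorem}\label{s:nu}

We keep $N<\infty$ for the moment. Let $\mathcal R(w)=\cN(U+w)-\cN(U)-\cN'(U)w$.

\begin{lemma}\label{l:st}
\begin{itemize}
\item[(i)] If $\ii\partial_ty=\mathcal Ly+F$, then
\begin{gather*}
\|y\|_\infty+\|\Delta_Ay\|_2\lesssim\|y\|_Y+\|F\|_2,\\
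\frac d{dt}\|y\|_Y\le\big((1+\eps)|\dot\cB|+C\big)\|y\|_Y+C\|F\|_Y.
\end{gather*}
\item[(ii)] If $\|w\|_Y+\|w\|_\infty\le1$, then $\|\mathcal R(w)\|_Y\lesssim e^{\eps\cB}(\|w\|_Y+\|w\|_\infty)^{1+\nu}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{l:Q}(iii), on $\mathcal O_k$ we have
\begin{equation}\label{temp}
|\partial_tA|\lesssim\lambda_k^2,\qquad|U|\lesssim\Lambda_k^C,\qquad|\partial_tU|\lesssim\lambda_k^4|U|^{1-\nu},\qquad\jx^\mu\approx\lambda_k^{20}.
\end{equation}

We first treat the Hartree terms. Fix $s\in(1,3/\alpha)$ and let $\mathcal Z=L^2\cap L^{2s'}$. The kernel $K_\mu=\jx^\mu K$ lies in $L^s+L^\infty$. By Young and H\"older,
\[
\|(K_\mu*|f_1f_2|)f_3\|_2\lesssim\|f_i\|_2\prod_{j\ne i}\|f_j\|_{\mathcal Z},\qquad i=1,2,3.
\]
Since $\jx\lesssim\langle x-y\rangle\langle y\rangle$, a weight $\jx^\mu$ can thus be moved from any factor of $(K*(f_1f_2))f_3$ to any other. Both $U$ and $\jx^{-\mu}\partial_tU$ are bounded in $\mathcal Z$. Consequently the Hartree part of $\mathcal Ly$ is $O(\|y\|_Y)$ in $Y$, and that of $\mathcal R(w)$ is $O\big((\|w\|_Y+\|w\|_\infty)^2\big)$.

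(i) The first bound follows from the equation, \eqref{temp}, and \eqref{dia}. For the second, we perform $L^2$ estimates on $\jx^\mu y$ and on $\partial_ty$, the latter by difference quotients. By \eqref{amp}, the local non-symmetric term produces the rate $(1+\eps)|\dot\cB|+C$. By \eqref{temp}, the commutator with the weight and the term $(\partial_t\mathcal L)y$ contribute at most
\[
C\big(\|\jx^{\mu/2}\nabla_Ay\|_2+\|\jx^\mu y\|_2\big).
\]
Integration by parts bounds this by $C(\|\Delta_Ay\|_2+\|\jx^\mu y\|_2)$, which proves (i).

(ii) Let $\cN_0(u)=|u|^{\gamma-1}u$, regarded as a map of $\R^2$, and let $\mathcal R_0$ be the corresponding part of $\mathcal R$. For $|w|\le1$,
\[
|\cN_0'(U+w)-\cN_0'(U)|\lesssim(1+|U|)^3|w|^\nu.
\]
Moreover $(1+\|U\|_\infty)^3\lesssim e^{\eps\cB}$, by \eqref{amp} and \eqref{B}. This controls $\mathcal R_0$, as well as the term of $\partial_t\mathcal R_0$ containing $\partial_tw$. The remaining term is
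\[
\big(\cN_0'(U+w)-\cN_0'(U)-\cN_0''(U)w\big)\partial_tU.
\]
By \eqref{temp}, it is $O(\lambda_k^4|U|^{\gamma-1-2\nu}|w|^{1+\nu})$ where $|w|\le|U|/2$, and $O(\lambda_k^4|w|^{\gamma-\nu})$ elsewhere on $\mathcal O_k$. In both cases it is $O(\jx^\mu|w|^{1+\nu})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nu}]
For $\iota\in\{0,1\}$, solve \eqref{nls} with the potential $A=\sum_{k\le N}A_k$ and the datum $U(0)+\iota W(0)$. This potential is $C^2$ and compactly supported. Kato's argument \cite{Kato}, a contraction for the $L^\infty_tL^2_x$ distance on a ball of $L^\infty_tH^2\cap W^{1,\infty}_tL^2$, gives a local solution $u\in C_tH^2\cap C^1_tL^2$. It continues as long as its $H^2$ norm stays bounded, and $\jx^\mu u\in C_tL^2$.

Write $u=U+w$ and $w=\iota W+y$. Then $y(0)=0$ and $\ii\partial_ty=\mathcal Ly+F$. By Lemma \ref{l:Q}(i), \eqref{B}, and Proposition \ref{p:W},
\[
\|F-\mathcal R(w)\|_Y\lesssim e^{-2\cB}.
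\]
We claim that
\begin{equation}\label{boot}
\|y\|_Y+\|y\|_\infty\le e^{-(1+2\eps)\cB}\qquad\text{on }[0,T].
\end{equation}
Note that $(1+\nu)(1-2\eps)-\eps\ge1+4\eps$. At $t=0$ the left side of \eqref{boot} equals $\|F(0)\|_2\lesssim e^{-(1+4\eps)\cB(0)}$, because $w(0)=\iota W(0)$. As long as \eqref{boot} holds, Lemma \ref{l:st}(ii) gives $\|F\|_Y\lesssim e^{-(1+4\eps)\cB}$. Since $\cB$ is non-increasing, Lemma \ref{l:st}(i) then gives
\[
\|y\|_Y+\|y\|_\infty\lesssim\sup_{s\le t}e^{(1+\eps)(\cB(s)-\cB(t))}e^{-(1+4\eps)\cB(s)}\le e^{-(1+4\eps)\cB(t)}.
\]
As $\cB\ge\Gamma_0$ is large, this improves on \eqref{boot}. By continuity, $u$ exists on $[0,T]$ and \eqref{boot} holds there.

Denote the two functions $w$ by $w_{N,0}$ and $w_{N,1}$. Proposition \ref{p:W} and \eqref{boot} give
\begin{equation}\label{sep}
\|w_{N,1}(T)-w_{N,0}(T)\|_2\ge\tfrac14e^{-\Gamma_0},\qquad\|w_{N,\iota}(0)\|_2\lesssim e^{-(1-2\eps)\Gamma_N}.
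\end{equation}
The functions $\jx^\mu w_{N,\iota}$, $\partial_tw_{N,\iota}$, and $\Delta_Aw_{N,\iota}$ are bounded in $L^\infty_tL^2_x$, uniformly in $N$. By \eqref{sizes}, $w_{N,\iota}$ is then also bounded in $L^\infty_tH^1$. By Arzel\`a--Ascoli, a subsequence converges in $C_tL^2$ to some $w_\iota$.

Since $A\to A^\infty$ in $C_tL^b$, the functions $u_\iota=U^\infty+w_\iota$ are weak solutions of \eqref{nls} with potential $A^\infty$. By \eqref{sep}, both have the datum $f=U^\infty(0)\in H^1$, and $u_0(T)\ne u_1(T)$.

It remains to see that they are strong. The function $\Delta_{A^\infty}w_\iota$ is bounded and weakly continuous in $L^2$, and $w_\iota\in C_tL^2$. Hence
\[
\|\nabla_{A^\infty}w_\iota\|_2^2=-\langle\Delta_{A^\infty}w_\iota,w_\iota\rangle
\]
is continuous in time. Together with weak continuity in $H^1$, this gives $w_\iota\in C_tH^1$. Thus $u_\iota\in C_tH^1$, and the equation gives $u_\iota\in C^1_tH^{-1}$.
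\end{proof}

\begin{thebibliography}{99}
\bibitem{AMaS} P.~Antonelli, P.~Marcati, R.~Scandone, \emph{Global well-posedness for the non-linear Maxwell--Schr\"odinger system}, arXiv:1910.05297.
\bibitem{AMS} P.~Antonelli, A.~Michelangeli, R.~Scandone, \emph{Global, finite energy, weak solutions for the NLS with rough, time-dependent magnetic potentials}, Z. Angew. Math. Phys. 69 (2018), art.~46.
\bibitem{BT} I.~Bejenaru, D.~Tataru, \emph{Global wellposedness in the energy space for the Maxwell--Schr\"odinger system}, Comm. Math. Phys. 288 (2009).
\bibitem{BP} A.~Benedek, R.~Panzone, \emph{The spaces $L^p$, with mixed norm}, Duke Math. J. 28 (1961).
\bibitem{BGT2} N.~Burq, P.~G\'erard, N.~Tzvetkov, \emph{An instability property of the nonlinear Schr\"odinger equation on $S^d$}, Math. Res. Lett. 9 (2002).
\bibitem{BGT} N.~Burq, P.~G\'erard, N.~Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).
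\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{Christ} M.~Christ, \emph{Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation}, arXiv:math/0503366.
\bibitem{CP} M.~Coiculescu, S.~Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv preprint (2025).
\bibitem{DFVV} P.~D'Ancona, L.~Fanelli, L.~Vega, N.~Visciglia, \emph{Endpoint Strichartz estimates for the magnetic Schr\"odinger equation}, J. Funct. Anal. 258 (2010).
\bibitem{dB} A.~de~Bouard, \emph{Nonlinear Schr\"odinger equations with magnetic fields}, Differential Integral Equations 4 (1991).
\bibitem{Duy} T.~Duyckaerts, \emph{A singular critical potential for the Schr\"odinger operator}, arXiv:math/0310309.
\bibitem{EGS} M.~B.~Erdo\u gan, M.~Goldberg, W.~Schlag, \emph{Strichartz and smoothing estimates for Schr\"odinger operators with almost critical magnetic potentials in three and higher dimensions}, Forum Math. 21 (2009).
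\bibitem{FG} L.~Fanelli, A.~Garc\'ia, \emph{Counterexamples to Strichartz estimates for the magnetic Schr\"odinger equation}, arXiv:0904.1129.
\bibitem{FV} L.~Fanelli, L.~Vega, \emph{Magnetic virial identities, weak dispersion and Strichartz inequalities}, Math. Ann. 344 (2009).
\bibitem{GS} Y.~Guo, W.~Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. 48 (1995).
\bibitem{Kato} T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987).
\bibitem{KT} M.~Keel, T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem{KRS} C.~Kenig, A.~Ruiz, C.~Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. 55 (1987).
\bibitem{Lions} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
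\bibitem{Michel} L.~Michel, \emph{Remarks on non-linear Schr\"odinger equation with magnetic fields}, Comm. Partial Differential Equations 33 (2008).
\bibitem{Mi} A.~Michelangeli, \emph{Global well-posedness of the magnetic Hartree equation with non-Strichartz external fields}, Nonlinearity 28 (2015).
\bibitem{Peng} Q.~Peng, \emph{Sharp non-uniqueness of singular solutions to the one-dimensional periodic cubic nonlinear Schr\"odinger equation}, arXiv:2608.07866.
\bibitem{PV} B.~Perthame, L.~Vega, \emph{Morrey--Campanato estimates for Helmholtz equations}, J. Funct. Anal. 164 (1999).
\bibitem{Simon} B.~Simon, \emph{Maximal and minimal Schr\"odinger forms}, J. Operator Theory 1 (1979).
\bibitem{Stefanov} A.~Stefanov, \emph{Strichartz estimates for the magnetic Schr\"odinger equation}, Adv. Math. 210 (2007).
\bibitem{Stein} E.~M.~Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.
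\end{thebibliography}
\end{document}
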